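# Nonlinear Instability of Solitary Waves in the Forced Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the undamped nonlinear Schrödinger equation in 1+1 dimensions with nonlinearity $|\psi|^{2\kappa}\psi$ and a weak plane wave drive. In the comoving frame it has two real solitary waves. Collective coordinate theory and simulations have suggested that the one out of phase with the background is stable for $\kappa<2$. We prove that both are orbitally unstable for every $\kappa\ge 1/2$ other than $\kappa=1$. For $\kappa<2$ the out-of-phase wave is spectrally stable, but its phase oscillation has negative energy. Its profile has two nodes, where a noninteger power is not smooth. The nodes radiate, and the loss of energy amplifies the oscillation. We compute the coupling and show that it cannot vanish, so no Fermi golden rule hypothesis is needed. We also bound the escape time.

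## I. INTRODUCTION

The nonlinear Schrödinger equation (NLSE) describes wave envelopes in optics, plasmas and condensed matter. An external drive arises in models of charge density waves [1] and optical cavities [2], and it can lock a solitary wave to its own phase. It is natural to ask whether the locked wave is stable. We consider the forced equation (FNLSE)
$$i\psi_t+\psi_{xx}+g|\psi|^{2\kappa}\psi+\delta\psi=re^{-i(kx+\theta)},\qquad g>0,\quad k'^2\equiv k^2-\delta>0.\tag{1.1}$$

Cooper, Khare, Quintero, Mertens and Saxena [3] studied Eq. (1.1) for general $\kappa$, with emphasis on $\kappa=1/2$. They used collective coordinates, empirical stability criteria [4] and simulations. For weak forcing they found two stationary states near the unforced soliton, one stable and one unstable. For $\kappa=1$ the corresponding exact waves are due to Barashenkov, Bogdan and Zhanlav [5]. Feng, Stanislavova and Stefanov [6] proved that the out-of-phase cubic wave is spectrally stable for weak forcing and has a mode of negative energy. Stability theorems are also available for the cubic equation with damping [7]. We know of no earlier result that decides the nonlinear stability of the undamped out-of-phase wave.

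A mode of negative energy can grow by radiating [8,9]. The arguments in those papers require that a Fermi golden rule coefficient be nonzero, for the first harmonic of the mode that lies in the continuum. Here the mode frequency is $O(|r|^{1/2})$, so that harmonic has order $|r|^{-1/2}$. For noninteger $\kappa$ the nonlinearity has no Taylor expansion of that order. We show that this lack of smoothness itself produces radiation, at order $2\kappa+2$ in the amplitude.

The paper is organized as follows. Section II describes the solitary waves and states the result. Section III treats the spectrum at $r=0$, using an identity of Chang et al. [10]. Section IV treats weak forcing and settles the linearly unstable cases. Section V computes the radiation from the nodes. Section VI proves nonlinear instability for $\kappa<2$. It uses the virial estimate of Kowalczyk, Martel and Muñoz [11] and a variant of the refined profiles of Cuccagna and Maeda [12]. Section VII contains our conclusions.

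## II. FORCED NONLINEAR SCHRÖDINGER EQUATION (FNLSE)

We pass to the comoving frame and rescale:
$$\psi=-\operatorname{sign}(r)\,(k'^2/g)^{1/2\kappa}e^{-i(kx+\theta)}\,v\big(k'^2t,\;k'(x+2kt)\big).$$
Calling the new variables $t,x$ again, we obtain
$$iv_t+v_{xx}-v+N(v)+h=0,\qquad N(v)=|v|^{2\kappa}v,\qquad h=|r|\,g^{1/2\kappa}(k'^2)^{-1-1/2\kappa}.\tag{2.1}$$
Throughout, $\kappa\ge1/2$, $\alpha=2\kappa+2$ and $m=\lfloor\alpha\rfloor$.

Let $a$ be the smallest positive root of $a-a^{2\kappa+1}=h$. By standard theory [13], Eq. (2.1) is locally well posed for $v-a\in H^1$, and it conserves
$$E(v)=\int\Big[\tfrac12|v_x|^2+\tfrac12|v|^2-\frac{|v|^\alpha}{\alpha}-h\operatorname{Re}v-\text{const}\Big]dx .$$

Real stationary solutions obey $f''=f-N(f)-h$. The only saddle of this equation is $a$, and it has two homoclinic orbits, which we take to be even.

- The in-phase wave $f_+>a$ is, for $\kappa=1/2$, the exact $\operatorname{sech}^2$ solution on a background found in [3].
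- The out-of-phase wave $f_-<a$ is negative at the origin and has two simple zeros $\pm x_0$. It corresponds to the stable state $f_1$ of [3].

**Theorem.** *Let $\kappa\ge1/2$, $\kappa\ne1$, and let $h>0$ be sufficiently small. For $f=f_+$ and for $f=f_-$ there is $\varepsilon_0>0$ with the following property. Every even solution with*
$$\|v(0)-f\|_{H^1}<\varepsilon_0,\qquad \Delta\equiv E(f)-E(v)>0$$
*reaches $\|v(t)-f\|_{H^1}=\varepsilon_0$ in finite time. Such data exist arbitrarily close to $f$, so both waves are orbitally unstable.*

*If $\kappa<2$, the wave $f_-$ is nevertheless spectrally stable. Any even solution with $\Delta\ge0$ and $\|v-f_-\|_{H^1}\le\varepsilon\le\varepsilon_0$ on $[0,T]$ satisfies*
$$\int_0^T\|v(t)-f_-\|_{H^1}^{4\kappa+4}\,dt\le C\varepsilon^2,\tag{2.2}$$
*with $C$ independent of $T$. The escape time is therefore at most $C\Delta^{-2\kappa-2}$.*

The drive breaks the phase symmetry, so the orbit of $f$ consists of its translates. For even $v$, a small distance to this orbit is comparable to the distance to $f$.

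Write $u=v-f=(u_1,u_2)\in\mathbb R^2$, and let $J$ denote multiplication by $i$. Then
$$\mathcal Lu\equiv(L-J\partial_t)u=G(u),\qquad G(u)=N(f+u)-N(f)-N'(f)u,\tag{2.3}$$
where $L=\operatorname{diag}(L_+,L_-)$ and
$$L_+=-\partial_x^2+1-(2\kappa+1)|f|^{2\kappa},\qquad L_-=-\partial_x^2+1-|f|^{2\kappa}.$$
For bounded arguments, $|G(u)-G(\tilde u)|\le C(|u|+|\tilde u|)|u-\tilde u|$. Also
$$-\Delta=\tfrac12\langle Lu,u\rangle+O(\|u\|_{H^1}^3).\tag{2.4}$$

On functions $e^{i\tau t}U(x)$, the operator $\mathcal L$ acts as
$$\mathcal L(\tau)=L-\tau\sigma=-\partial_x^2+M(\tau)+\mathcal V(x),\qquad \sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.$$
Here $M$ is constant and $\mathcal V$ decays exponentially. The continuum is $|\tau|\ge\tau_*$, where
$$\tau_*^2=\big(1-(2\kappa+1)a^{2\kappa}\big)\big(1-a^{2\kappa}\big).$$

Let $\Sigma$ be the set of real $\tau$ for which $\mathcal L(\tau)U=0$ has an even solution $U\neq0$ with $U'\in L^2$. This includes gap eigenvalues, embedded eigenvalues and threshold resonances. For $U=(\xi,i\eta)$ the equation reads
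$$L_+\xi=\tau\eta,\qquad L_-\eta=\tau\xi.$$

## III. INTERNAL MODES WHEN $r=0$

The unforced soliton $Q$ satisfies $Q^{2\kappa}=(\kappa+1)V$, with $V=\operatorname{sech}^2\kappa x$. In this section $1/2\le\kappa<2$ and $\kappa\ne1$. We show that
$$\Sigma=\{0,\pm\Omega_0\},\qquad \kappa(2-\kappa)\le\Omega_0^2<1,\tag{3.1}$$
with $\Omega_0$ simple. Much of this is known [10,14], but a direct proof is short.

Let $B=\partial_x+\tanh\kappa x$, so that $L_-=B^*B$. Define
$$L_2=BB^*=-\partial_x^2+1-(1-\kappa)V,\qquad L_3=-\partial_x^2+1-(1-\kappa)(1-2\kappa)V.$$
The identity $BL_+B^*=B^*L_3B$ of [10], which can be checked by expanding both sides, gives $B^2L_+L_-=L_2L_3B^2$.

For $\tau>0$, the map $\eta\mapsto\beta=B^2\eta$ is thus an injection of even solutions into solutions of $L_2L_3\beta=\tau^2\beta$. The adjoint identity maps $L^2$ solutions back. With $p,q=\tau^{-1}L_3\beta\pm\beta$ we find
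$$-p''+(1-\tau)p=V_1p+V_2q,\qquad -q''+(1+\tau)q=V_1q+V_2p,$$
where $V_1=(1-\kappa)^2V$ and $V_2=\kappa(1-\kappa)V$. Eliminating $q$ gives
$$-p''+(1-\tau)p=K_\tau p,\qquad K_\tau=V_1+V_2(-\partial_x^2+1+\tau-V_1)^{-1}V_2.$$

For $\tau\ge1$ we have $0\le K_\tau\le\kappa^2c_0V$ as forms. By the maximum principle, also $|K_\tau p|\le\kappa^2c_0V\sup|p|$. Here
$$c_0=\frac{(1-\kappa)^2}{\kappa^2}+\frac{(1-\kappa)^2}{2-(1-\kappa)^2}\le\frac54,\qquad \int_0^\infty x\,\kappa^2c_0V\,dx=c_0\ln2<1.\tag{3.2}$$

**Case $\tau>1$.** The function $p$ decays, so $|p(x)|\le\int_x^\infty(x'-x)|K_\tau p|\,dx'$. Equation (3.2) forces $p=0$.

**Case $\tau=1$.** The form $\|p'\|^2-\langle K_1p,p\rangle$ is negative on constants. A solution would lie in its kernel, so the form would be nonpositive on a two-dimensional space. That space contains a nonzero $p$ with $p(0)=0$. For this $p$ we have $|p(x)|^2\le x\int_0^\infty|p'|^2$, and Eq. (3.2) makes the form positive, a contradiction.

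**Case $0<\tau<1$.** One of $L_2,L_3$, call it $P_1$, satisfies $P_1\ge1$. The other, $P_2$, is a Pöschl–Teller operator whose only even eigenvalue below $1$ is $\kappa(2-\kappa)$. The minimax principle for $P_2y=\tau^2P_1^{-1}y$ allows at most one even eigenvalue below $1$, and gives the bound in Eq. (3.1). One exists, because $-\partial_x^2+1-\tau-K_\tau$ is positive at $\tau=0$ and has negative spectrum at $\tau=1$.

Finally, $\langle\sigma U,U\rangle=2\langle L_-\eta,\eta\rangle/\Omega_0>0$. Hence $\Omega_0$ is algebraically simple.

## IV. LINEAR STABILITY FOR $r\neq0$

For both waves $L_+f'=0$, and $f'$ has one zero. Thus $L_+$ has one negative eigenvalue and is invertible on even functions. We also have $L_-f=h$.

### A. The in-phase wave

Since $f_+>0$,
$$\langle L_-\eta,\eta\rangle=\int f_+^2|(\eta/f_+)'|^2+h\int\eta^2/f_+>0 .$$
So $L$ has one negative direction, and we argue as in [15]. Let $\varphi_+$ be the ground state of $L_+$, with eigenvalue $-\lambda_+$, and put $s=\langle u_1,\varphi_+\rangle$.

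While $u$ is small, Eq. (2.4) gives $\sqrt\Delta\le C\|u\|_{H^1}\le C|s|$. Therefore
$$\frac{d}{dt}\langle u_2,\varphi_+\rangle=\lambda_+s+O(s^2)$$
has a fixed sign and is bounded away from zero. Hence $u$ cannot stay small, which proves the Theorem for $f_+$.

### B. The phase mode

From now on $f=f_-$. The first integral of the profile equation shows that $f\to-Q$ uniformly as $h\to0$, and that
$$|f-a|+|f'|\le Ce^{-0.9|x|}\tag{4.1}$$
uniformly in $h$. The implicit function theorem on bounded even functions then gives $f=-Q+O(h)$.

The operator $L_-$ has one eigenvalue $\lambda_0$ near zero, with normalized ground state $\varphi>0$. The rest of its spectrum is positive. Pairing $L_-f=h$ with $\varphi$ gives
$$\lambda_0=-h\,\frac{\int Q}{\int Q^2}\,(1+o(1))<0.$$
So on even functions $L$ is invertible and has exactly two negative eigenvalues. On odd functions $L_+\ge0$ and $L_->0$, so there is no unstable odd mode.

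Small frequencies solve $(L_--\tau^2L_+^{-1})\eta=0$. We perform the Lyapunov–Schmidt reduction in the space of even functions bounded by a multiple of $e^{-|x|/2}$. There $L_+^{-1}$ and the reduced inverse of $L_-$ are bounded uniformly in $h$. The result is
$$\eta=\varphi+O(\tau^2e^{-|x|/2}),\qquad \lambda_0-d_1\tau^2-d_2\tau^4+O(\tau^6)=0.\tag{4.2}$$
From $L_+(Q/\kappa+xQ')=-2Q$ at $h=0$ we get
$$d_1=\langle L_+^{-1}\varphi,\varphi\rangle=\frac{\kappa-2}{4\kappa}+O(h).$$
The coefficient $d_2$ is the form of $L_-^{-1}$ evaluated on the part of $L_+^{-1}\varphi$ orthogonal to $\varphi$. It has a positive limit as $h\to0$.

### C. $\kappa\ge2$

For $\kappa>2$, Eq. (4.2) has a root $\tau^2<0$. The even growing mode of the unforced soliton [10] also persists. For $\kappa=2$, Eq. (4.2) gives $\tau^4\simeq\lambda_0/d_2<0$. In either case there is a two-dimensional growing spectral subspace, and a corresponding decaying one.

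The form $\langle Lu,u\rangle$ vanishes on each subspace and is nondegenerate on their sum. It therefore has signature $(2,2)$ there, and is coercive on the spectral complement.

Let $u_\pm$ be the growing and decaying components of $u$. Equation (2.4) gives $\sqrt\Delta\le C\|u\|_{H^1}\le C(|u_+|+|u_-|)$. In adapted norms,
$$\frac d{dt}\big(|u_+|^2-|u_-|^2\big)\ge c\big(|u_+|^2+|u_-|^2\big)-C\|u\|_{H^1}^3\ge c'\Delta$$
while $u$ is small. This proves the Theorem for $\kappa\ge2$.

### D. $1/2\le\kappa<2$, $\kappa\ne1$

Now Eq. (4.2) has the real roots $\pm\omega$, with
$$\omega^2=\frac{4\kappa}{2-\kappa}\,\frac{\int Q}{\int Q^2}\,h\,(1+o(1)).$$
For $\kappa=1/2$ this is $4h/3$, in agreement with the collective coordinate frequency in [3].

The mode has negative energy, since
$$\langle L_+\xi,\xi\rangle=\langle L_-\eta,\eta\rangle=\omega^2\langle L_+^{-1}\eta,\eta\rangle<0.$$
It accounts for both negative directions of $L$. The conserved form $\langle Lu,u\rangle$ is coercive on its invariant even complement, so $f$ is spectrally stable.

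We need three further facts for small $h$.

**(i)** *We have $\Sigma=\{\pm\omega,\pm\Omega\}$ with $3\omega<\Omega<\tau_*$. Each $\tau_j\in\Sigma$ is simple, with eigenfunction $U_j$ and $\langle\sigma U_j,U_j\rangle\ne0$.*

A solution with $U'\in L^2$ is a constant in $\ker M(\tau)$ plus an exponentially decaying term. The quantity $|U'|^2-(M+\mathcal V)U\cdot\bar U$ vanishes at infinity and has derivative $-\mathcal V'U\cdot\bar U$. Integrating it, and using the equation and Eq. (4.1), gives
$$2\|U'\|^2=\int x\,\mathcal V'U\cdot\bar U\le C\int e^{-|x|/2}|U|^2 .$$

Take $h_l\to0$ and $\tau_l\in\Sigma$, and normalize the last integral to $1$. A subsequence of the solutions converges locally to a nonzero limit whose derivative is in $L^2$. The equation then bounds $\tau_l$, so its limit points belong to the set (3.1). Near $0$ we use Eq. (4.2). Near $\Omega_0$ the simple eigenvalue persists, with $\Omega=\Omega_0+O(h)$.

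**(ii)** *The set $\mathcal C$ of sums of at most $m$ elements of $\Sigma$ does not contain $\pm\tau_*$.*

We have
$$\tau_*=1-(\kappa+1)h^{2\kappa}+o(h^{2\kappa}),$$
while $\omega$ is of order $\sqrt h$. If $j\omega+l\Omega=\tau_*$ for arbitrarily small $h$, then $l\Omega_0=1$ and $j=0$. By Eq. (3.1) this requires $\kappa(2-\kappa)\le1/4$, and hence $3<2\kappa<4$.

In that range $N$ is $C^4$, and $f$ is a $C^4$ function of $h$ with values in $L^\infty$. Thus $|f|^{2\kappa}$ is a cubic polynomial in $h$ plus a remainder. The remainder is $O(h^{2\kappa})$ uniformly and $O(h^4)$ on compact sets. Since the eigenfunction is localized, the remainder shifts $\Omega$ by $o(h^{2\kappa})$. So $l\Omega$ is a cubic polynomial plus $o(h^{2\kappa})$, and it cannot equal $\tau_*$.

**(iii)** *The phase mode has $\eta(x_0)\ne0$.*

From $-\varphi''+(1-\lambda_0)\varphi\ge0$ we get $\varphi\ge ce^{-1.01|x|}$. At the node $|f-a|=a\ge h$, so Eq. (4.1) gives $e^{-0.9x_0}\ge ch$. By Eq. (4.2),
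$$|\eta(x_0)/\varphi(x_0)-1|\le Che^{0.51x_0}\to0.$$

We now fix $h$. All constants below may depend on it.

## V. RADIATION FROM THE NODES

### A. The singular part of the nonlinearity

For real $s\neq0$, let $N_j(s,U)$ be the term of degree $j$ in the Taylor expansion of $N(s+U)$. It satisfies $|N_j|\le C|s|^{\alpha-1-j}|U|^j$, so it is locally integrable in $s$ when $j<\alpha$. Define
$$R_\lambda(s,U)=N(s+U)-\sum_{j<\alpha}N_j(s,U)-\mathbf 1_{|s|>\lambda}N_\alpha(s,U).$$
The last term is present only when $\alpha$ is an integer, that is, for $\kappa=1/2$ and $3/2$.

Homogeneity gives $R_\lambda(\lambda s,\lambda U)=\lambda^{\alpha-1}R_1(s,U)$. Taylor's theorem gives the integrable bound
$$|R_1(s,U)|\le C(1+|U|)^{m+1}\times\begin{cases}|s|^{\alpha-\lceil\alpha\rceil},&|s|\le1,\\ |s|^{\alpha-m-2},&|s|\ge1.\end{cases}\tag{5.1}$$

We claim that
$$H(U)\equiv\int R_1(s,U)\,ds=\big(0,\;c_\kappa F(U_2)\big)+H_{\rm pol}(U).\tag{5.2}$$
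Here $H_{\rm pol}$ is a homogeneous polynomial of degree $\alpha$, absent when $\alpha$ is not an integer, and
$$F(b)=b|b|^{\alpha-1},\qquad c_\kappa=\frac{\sqrt\pi\,\Gamma(-\kappa-\frac12)}{\Gamma(-\kappa)}\qquad(\alpha\notin\mathbb N),$$
$$F(b)=b^\alpha\ln|b|,\qquad c_{1/2}=-1,\quad c_{3/2}=-\tfrac34\qquad(\alpha=3,5).$$

To see this, integrate over $|s|<\ell$. Shifting $s$ by $U_1$ changes only the ends of the interval, where $N$ is smooth. This produces terms of the form $\ell^{\alpha-j}$ times a polynomial of degree $j$ in $U$. The Taylor terms give expressions of the same form, or $\ln \ell$ times a polynomial.

What remains is the integral of $N(s+ib)$, with $b=U_2$. Its real part vanishes by oddness. Its imaginary part is $b\int_{-\ell}^\ell(s^2+b^2)^\kappa ds$. For large $\ell$ this consists of terms of the above kinds together with $c_\kappa F(b)$, by the analytically continued beta integral, or by direct integration for $\kappa=1/2,3/2$. The growing terms cancel because of Eq. (5.1), which proves Eq. (5.2).

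Note that $c_\kappa\ne0$ throughout our range, whereas $c_1=0$.

### B. Coupling to the continuum

For $|\tau|>\tau_*$, the solutions of $\mathcal L(\tau)U=0$ that are bounded on $x>0$ form a three-dimensional space. It is the Wronskian-orthogonal complement of the decaying solution. That solution is not even, by (i). Hence there is exactly one bounded even solution $e_\tau$ up to normalization, and it can be chosen smooth in $\tau$.

For large $\tau$, the matrix $M(\tau)$ has eigenvalues $-k_1^2$ and $k_2^2$, with $k_i=\tau^{1/2}+O(\tau^{-1/2})$. We solve the oscillatory component from $x=0$ and the other with its decaying Green function. Both kernels are $O(\tau^{-1/2})$ and $\mathcal V$ is integrable, so
$$e_\tau=(1,i)\cos k_1x+O(\tau^{-1/2}).$$
We can therefore fix a compact interval $I$ in the open continuum, lying above $(\alpha+2)\Omega$ and of length greater than $2\Omega$, on which $e_{\tau,2}(x_0)\ne0$.

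**Lemma 1.** *Let $b(t)=\operatorname{Re}(ze^{i\omega t}+z'e^{i\Omega t})$ with $z\ne0$. The Fourier transform of $F(b(t))$ does not vanish identically in the interior of $I$.*

*Proof.* Write $\mathcal F=F(b)$ and $b=\sum b_je^{i\tau_jt}$. The expression $b\dot{\mathcal F}-\alpha\dot b\mathcal F$ equals $0$ if $\alpha\notin\mathbb N$, and $b^\alpha\dot b$ otherwise. So, as distributions on $\tau>(\alpha+1)\Omega$,
$$\sum_jb_j\,\big(\tau-(1+\alpha)\tau_j\big)\,\hat{\mathcal F}(\tau-\tau_j)=0.$$
The term with the largest argument has a nonvanishing coefficient. If $\hat{\mathcal F}$ vanished in $I$, this recurrence would make it vanish at all higher frequencies. Since $\mathcal F$ is real, it would have bounded spectrum and would be entire.

For integer $\alpha$ this is impossible, because of the logarithm at a real zero of $b$.

For noninteger $\alpha$, the equation $b\dot{\mathcal F}=\alpha\dot b\mathcal F$ extends to complex $t$. Every zero of $b$ then has an order $l$ with $l\alpha\in\mathbb N$. We have $l\le3$, since $b$ solves a linear equation of fourth order. At a real sign change $l$ is odd, so $3\alpha\in\mathbb N$. Then $2\alpha\notin\mathbb N$, all complex zeros are triple, and $z'\ne0$.

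At each zero $b=\ddot b=0$, so the $\omega$ component of $b$ vanishes there. This allows at most $3\omega/\pi$ zeros per unit length, counted with multiplicity. But an exponential sum with extreme frequencies $\pm\Omega$ has $\Omega/\pi$ zeros per unit length [16]. This contradicts $\Omega>3\omega$. ∎

## VI. NONLINEAR INSTABILITY FOR $1/2\le\kappa<2$

Let $u\not\equiv0$ be even, with $\Delta\ge0$ and $\|u\|_{H^1}\le\varepsilon$ on $[0,T]$. We may assume $T>2$. No constant below depends on $u$ or $T$, and hats denote Fourier transforms in time.

### A. Mode amplitudes

The amplitudes $z_j=\langle\sigma u,U_j\rangle/\langle\sigma U_j,U_j\rangle$ satisfy
$$\dot z_j=i\tau_jz_j+O(\|u\|_{H^1}^2).\tag{6.1}$$
Let $n(t)$ be the modulus of the amplitude of the $\omega$ mode. Equation (2.4) and coercivity on the complement of this mode give
$$C^{-1}n\le\|u\|_{H^1}\le Cn.$$
By Eq. (6.1), $1/n$ is Lipschitz.

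Outside $[0,T]$ we set $n(t)=n(t_e)/(1+|t-t_e|)$, where $t_e$ is the nearer endpoint. Then for all real $t,t'$,
$$n(t)\le C(1+|t-t'|)^2\,n(t').\tag{6.2}$$
Consequently, convolution in time with a rapidly decreasing kernel preserves bounds by powers of $n$. Our goal is to prove $\|n^\alpha\|_{L^2(\mathbb R)}\le C\varepsilon$.

### B. The localized part of the solution

Fix a small $\gamma>0$ and choose smooth cutoffs as follows.

- The function $\chi_j(\tau)$ equals $1$ within $\gamma/2$ of $\tau_j$ and is supported within $\gamma$ of it.
- The function $\rho(\tau)$ equals $1$ within $m\gamma$ of $\mathcal C$ and is supported within $(m+1)\gamma$ of it.

By (ii) we can take these intervals around distinct points of $\mathcal C$ to be disjoint and to avoid $\pm\tau_*$ and $I$. All choices are made symmetric under $\tau\to-\tau$, so that real functions stay real.

Let $\mu>0$ be less than half of each decay rate of $f'$, of the $U_j$, and of the evanescent solutions for $\tau\in\operatorname{supp}\rho$. Put $x_1=x_0+1$. For even functions we use the norms
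$$\|U\|_X=\sup e^{\mu|x|}(|U|+|U'|),\qquad \|U\|_{\rm loc}=\|e^{-\mu|x|/4}U\|_{L^2},\qquad \|S\|_{Y_1}=\|e^{\mu|x|}S\|_{L^1},$$
$$\|S\|_Y^2=\|S\|^2_{H^{-1}(|x|<x_1+1)}+\|e^{\mu x}S\|_{L^2(x>x_1)}^2 .$$

Define
$$\Pi_dS=\sum_j\chi_j\frac{\langle S,U_j\rangle}{\langle\sigma U_j,U_j\rangle}\sigma U_j,\qquad \Pi_cS=\langle S,e_\tau\rangle\,\Theta_\tau .$$
The operator $\Pi_c$ is used on the part of $\operatorname{supp}\rho$ in the continuum and is zero elsewhere. The function $\Theta_\tau\in C_c^\infty$ is even, smooth in $\tau$, and satisfies $\langle\Theta_\tau,e_\tau\rangle=1$. Then
$$\mathcal R(\tau)=\rho\,\mathcal L(\tau)^{-1}(1-\Pi_d-\Pi_c):Y_1\to X$$
is smooth and compactly supported in $\tau$. In the gap, the factor $1-\chi_j$ cancels the simple pole at $\tau_j$. In the continuum, variation of constants from infinity gives a one-parameter family of decaying solutions of $\mathcal L(\tau)U=S$ on $x>0$. Exactly one of them has $U'(0)=0$ when $\langle S,e_\tau\rangle=0$. Thus $\mathcal R$ acts in time by convolution with a rapidly decreasing kernel.

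Let $\vartheta(t)$ be a smooth cutoff with bounded derivative, equal to $1$ on $[1,T-1]$ and supported in $(0,T)$. Define $\Phi_1$ and $\Phi$ by
$$\hat\Phi_1=\sum_j\chi_j\,\widehat{\vartheta z_j}\,U_j,\qquad \Phi=\Phi_1+\mathcal RG(\Phi).\tag{6.3}$$
For small $\varepsilon$, the contraction principle in the norm $\sup_t\|\Phi(t)\|_X/n(t)$ gives a solution with $\|\Phi(t)\|_X\le Cn(t)$.

**Lemma 2.** *For small $\varepsilon$,*
$$\|[(1-\rho)G(\Phi)](t)\|_Y\le Cn(t)^\alpha,\tag{6.4}$$
$$\|n^\alpha\|_{L^2}\le C\big\|\langle\widehat{G(\Phi)},e_\tau\rangle\big\|_{L^2(I)}+C\varepsilon.\tag{6.5}$$

*Proof.* Expand Eq. (6.3) formally in powers of $\Phi_1$, and let $P$ be the sum of the terms of degree less than $\alpha$. Only the integrable coefficients $N_j$ with $j<\alpha$ occur in $P$.

By Eq. (5.1), the part of $G(P)$ omitted in this expansion is $O(n^\alpha|\ln n|)$ in $Y_1$. Iterating Eq. (6.3) finitely many times gives $\|\Phi-P\|_X\le Cn^{\alpha-1/2}$. Hence $\|G(\Phi)-G(P)\|_Y\le Cn^{\alpha+1/2}$.

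Fix $t_0$ and put $\lambda=n(t_0)$. Let $G_0$ collect the terms of degree at most $m$ in $\Phi_1$ in
$$\sum_{2\le j<\alpha}N_j(f,P)+\mathbf 1_{|f|>\lambda}N_\alpha(f,P).$$
The time frequencies of $G_0$ lie where $\rho=1$. By Eq. (6.2), the rest is
$$G_1\equiv G(\Phi)-G_0=R_\lambda(f,P)+o(\lambda^\alpha)(1+|t-t_0|)^C\quad\text{in }Y.$$
Here and below $o(\cdot)$ is uniform as $\varepsilon\to0$.

Near each node we use $s=f(x)/\lambda$ as the variable. Equation (5.1) and the embedding $L^1\subset H^{-1}$ give
$$\|G_1(t)\|_Y\le C\lambda^\alpha(1+|t-t_0|)^C .$$
Since $(1-\rho)G_0=0$, this proves Eq. (6.4).

The unit ball of $H^1$ is equicontinuous. For bounded $t-t_0$, dominated convergence therefore gives
$$\lambda^{-\alpha}G_1(t)=\frac{H\big(\Phi_1(t,x_0)/\lambda\big)}{|f'(x_0)|}\,\big(\delta_{x_0}+\delta_{-x_0}\big)+o(1)\quad\text{in }Y,\tag{6.6}$$
where $\delta_{\pm x_0}$ are point masses.

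Suppose that $\varepsilon$ is small and $t_0\in[0,T]$ is far from both ends. By Eqs. (6.1) and (6.2), $\Phi_1(t_0+t)/\lambda$ is close, for bounded $t$, to
$$\sum_j\big(z_j(t_0)/\lambda\big)e^{i\tau_jt}U_j.$$
By (iii), the second component of this sum at $x_0$ is a function $b$ as in Lemma 1. It ranges over a compact family, because the normalized $\omega$ amplitude has modulus $1$ and the other is bounded.

Write $D=-i\partial_t$. By Lemma 1 and compactness, there are finitely many smooth functions $\beta_l$ supported in $I$ such that
$$\sum_l\Big|\big[\beta_l(D)\,\overline{e_{D,2}(x_0)}\,F(b)\big](0)\Big|\ge c>0$$
on the whole family. These multipliers annihilate $G_0$ and the contribution of $H_{\rm pol}$. Equations (5.2) and (6.6) then yield
$$\sum_l\big|\beta_l(D)\langle G(\Phi),e_D\rangle(t_0)\big|\ge c'\,n(t_0)^\alpha$$
for $t_0\in[t_*,T-t_*]$, with $t_*$ fixed.

We square, integrate over $t_0$ and apply Plancherel's theorem. The remaining times contribute $O(\varepsilon^{2\alpha})$ to $\int n^{2\alpha}dt$. This proves Eq. (6.5). ∎

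### C. Virial estimate

Put $w=\vartheta u-\Phi$ and $r_0=\mathcal L(\vartheta u)-G(\vartheta u)$. The term $r_0$ is supported in two unit time intervals and is $O(\varepsilon)$ in $L_x^2$.

Since $\mathcal L\Phi_1=\Pi_d\mathcal L(\vartheta u)$, we have
$$\mathcal Lw=G(\vartheta u)-G(\Phi)+S+S_0,\tag{6.7}$$
$$S=(1-\rho)G(\Phi)+\rho\,\Pi_cG(\Phi),\qquad S_0=r_0-\Pi_d\big[G(\vartheta u)-G(\Phi)+r_0\big].$$
By construction,
$$\langle\sigma\hat w(\tau),U_j\rangle=0\quad\text{for }|\tau-\tau_j|<\gamma/2.\tag{6.8}$$

Let $\chi(x)$ be smooth and nondecreasing, equal to $0$ for $x\le x_1$ and to $1$ for $x\ge x_1+1$. For large $A$ put $\zeta=\chi e^{-x/A}$ and $\phi=\int_0^x\zeta^2$. Define the finite quantities
$$\mathcal D=\|(\zeta w)_x\|_{L^2_{t,x}},\qquad \mathcal W=\big\|\,\|w\|_{\rm loc}\big\|_{L^2_t},\qquad \mathcal S=\|S\|_{L^2_tY}.$$
Constants denoted $C$ or $C_1$ are independent of $A$, while $C_A$ may depend on it. We always take $\varepsilon$ small depending on $A$.

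Write $v_0=f+\Phi$, and let
$$Z=N(v_0+w)-N(v_0),\qquad K=\frac{|v_0+w|^\alpha-|v_0|^\alpha}{\alpha}-N(v_0)\cdot w.$$
Multiply Eq. (6.7) by $\phi w_x+\frac12\zeta^2w$ and integrate over $x$ and $t$. This is justified by mollifying in $x$. The term containing $w_t$ is a total time derivative and drops out, leaving
$$\begin{aligned}\mathcal D^2+\tfrac12\iint(\zeta\zeta''-\zeta'^2)|w|^2={}&\iint\zeta^2\big(\tfrac12Z\cdot w-K\big)-\iint\phi\,\partial_xv_0\cdot\big(Z-N'(v_0)w\big)\\&+\iint(S+S_0)\cdot\big(\phi w_x+\tfrac12\zeta^2w\big).\end{aligned}$$

The function $\zeta\zeta''-\zeta'^2$ is bounded and supported in $[x_1,x_1+1]$. Also $\phi\le x\chi^2$ and $|\partial_xv_0|\le Ce^{-\mu x}$. So the second term on each side is $O(\mathcal W^2)$.

On the support of $\zeta$, the function $v_0$ stays away from zero, and $\frac12Z\cdot w-K=O(|w|^3)$. We bound this cubic term as in [11]. With $y=\zeta w$, integration by parts and the Cauchy–Schwarz inequality give
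$$\int e^{x/A}|y|^3\le3A\|w\|_\infty^{1/2}\Big(\int e^{x/A}|y|^3\Big)^{1/2}\|y_x\|_{L^2}.$$
Hence $\iint\zeta^2|w|^3\le C\varepsilon(A^2\mathcal D^2+\mathcal W^2)$.

The source $S$ contributes at most $C\mathcal S(\mathcal D+\mathcal W)$. The $\Pi_d$ part of $S_0$ has norm at most $C\varepsilon(\mathcal W+1)$ in $L^2_tY$, and is treated in the same way. The term $r_0$ contributes $O(A\varepsilon^2)$. Altogether,
$$\mathcal D\le C_1(\mathcal W+\mathcal S)+C_A\varepsilon.\tag{6.9}$$

### D. Local estimate

**Lemma 3.** *For each $K_0>0$ there are $A_0$ and $C$ such that the following holds for all $A\ge A_0$ and all real $\tau$. Every even $U\in H^1$ that satisfies the condition (6.8) at frequency $\tau$ obeys*
$$\|U\|_{\rm loc}\le K_0^{-1}\|(\zeta U)'\|_{L^2}+C\|\mathcal L(\tau)U\|_{H^{-1}(|x|<A_0)}.$$

*Proof.* Otherwise there are sequences $A_l\to\infty$, $\tau^{(l)}$ and $U^{(l)}$ with
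$$\|U^{(l)}\|_{\rm loc}=1,\qquad \|(\zeta U^{(l)})'\|\le K_0,\qquad \mathcal L(\tau^{(l)})U^{(l)}\to0\ \text{ in }H^{-1}_{\rm loc}.$$
For $x>x_1+1$ we have $|U^{(l)}|\le K_0\sqrt x\,e^{x/A_l}$. Thus no part of the norm $\|\cdot\|_{\rm loc}$ escapes to infinity.

Suppose first that a subsequence of $\tau^{(l)}$ converges. The equation bounds $U^{(l)}$ in $H^1_{\rm loc}$. A limit $U\ne0$ solves $\mathcal L(\tau)U=0$ and has $U'\in L^2$. By (i) it is a multiple of some $U_j$, with $\tau=\tau_j$. This contradicts Eq. (6.8).

Suppose instead that $|\tau^{(l)}|\to\infty$. Fix $\ell>x_1+2$ and diagonalize $M(\tau)$. On $|x|<\ell$ we solve by convolution with
$$\frac{\sin k_1|x|}{2k_1}\qquad\text{and}\qquad\frac{e^{-k_2|x|}}{2k_2}.$$
These kernels are bounded in $H^1_{\rm loc}$ and are $O(|\tau|^{-1/2})$ pointwise, so the potential term can be absorbed. The even homogeneous parts, $\cos k_1x$ and $\cosh k_2x$, are controlled by their derivatives on $(\ell-1,\ell)$. We obtain
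$$\sup_{|x|<\ell}|U|\le C_\ell\Big(\|\mathcal L(\tau)U\|_{H^{-1}(|x|<\ell+1)}+|\tau|^{-1/4}\|U'\|_{L^2(\ell-1,\ell)}\Big).$$
So $U^{(l)}\to0$ locally uniformly, which is again a contradiction. ∎

Apply Lemma 3 to $\hat w(\tau)$ with $K_0=2C_1$. Plancherel's theorem and Eq. (6.7) give
$$\mathcal W\le\frac{\mathcal D}{2C_1}+C(\mathcal S+\varepsilon\mathcal W+\varepsilon).$$
Together with Eq. (6.9), this yields
$$\mathcal W+\mathcal D\le C\mathcal S+C_A\varepsilon.\tag{6.10}$$

### E. Escape

Let $\mathcal T$ be the union of $I$ and the part of $\operatorname{supp}\rho$ in the continuum. Define
$$\mathcal G=\big\|\langle\widehat{G(\Phi)},e_\tau\rangle\big\|_{L^2(\mathcal T)}.$$
The definition of $S$ and Lemma 2 give
$$\mathcal S\le C(\mathcal G+\|n^\alpha\|_{L^2})\le C(\mathcal G+\varepsilon).\tag{6.11}$$

Let $\chi_A$ be a smooth even cutoff at scale $A$, equal to $1$ on $|x|<A$ and to $0$ on $|x|>2A$. For $\tau\in\mathcal T$, integration by parts gives
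$$\langle\mathcal L(\tau)\hat w,\chi_Ae_\tau\rangle=\int\big(2\chi_A'\hat w_x+\chi_A''\hat w\big)\cdot\bar e_\tau\,dx=O\big(A^{-1/2}\|(\zeta\hat w)_x\|_{L^2}\big).$$
Here we used the boundedness of $e_\tau$, and the inequality $|\zeta\hat w|\le\sqrt x\,\|(\zeta\hat w)_x\|_{L^2}$.

On $\mathcal T$ we have $\Pi_d=0$ and $\langle\hat S,e_\tau\rangle=\langle\widehat{G(\Phi)},e_\tau\rangle$. Testing Eq. (6.7) with $\chi_Ae_\tau$ therefore gives
$$\mathcal G\le CA^{-1/2}\mathcal D+Ce^{-\mu A}\mathcal S+C_A\varepsilon(\mathcal W+1).$$
By Eqs. (6.10) and (6.11),
$$\mathcal G\le\big(CA^{-1/2}+C_A\varepsilon\big)\mathcal G+C_A\varepsilon.$$

We fix $A$ large and then $\varepsilon_0$ small. It follows that $\mathcal G\le C\varepsilon$, and Eq. (6.5) gives $\|n^\alpha\|_{L^2}\le C\varepsilon$. This is Eq. (2.2).

Finally, Eq. (2.4) gives $\|u(t)\|_{H^1}^2\ge c\Delta$. So $T\le C\varepsilon_0^2\Delta^{-2\kappa-2}$. Since $L$ has negative even directions, data with $\Delta>0$ exist arbitrarily close to $f$. This completes the proof of the Theorem. ∎

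## VII. CONCLUSIONS

For weak forcing and every $\kappa\ge1/2$ other than $1$, neither real solitary wave of the undamped FNLSE is orbitally stable. This includes $\kappa=1/2$, the main case of [3].

For $\kappa<2$, collective coordinate theory correctly predicts the spectral stability of the out-of-phase wave. It contains no radiation, however, and so misses the instability. A phase oscillation of amplitude $n$ drives the continuum through the two nodes with strength $n^{2\kappa+2}$, and the emitted energy makes the oscillation grow.

The growth is slow, since Eq. (6.1) excludes exponential growth. We have not estimated $\varepsilon_0$, and the Theorem does not describe the motion after escape. It is therefore compatible with the persistent small oscillations seen in the simulations of [3].

Sections V and VI use weak forcing only through the negative energy of the phase mode, the index of $L$, and properties (i)–(iii). They apply at any forcing for which these hold. We have not treated $\kappa<1/2$. The cubic case also remains open, because there the nonlinearity is smooth and the coefficient $c_\kappa$ vanishes.
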